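\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Z}{\mathbb Z}

\title{Dual cells and the chain-level intersection pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McClure proved that intersection makes the PL chains of a compact oriented PL
manifold into a partially defined commutative DGA. The hard step is to show
that the tensors in general position have the same homology as the whole tensor
power. We give a short combinatorial proof of this step: coning at barycenters
moves chains into the dual cells of a triangulation, and the required dimension
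estimates follow by counting vertices. We also prove the remaining parts of the
theorem, over the integers and with the signs of McClure's erratum.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact oriented PL manifold of dimension $m$, without
boundary, and $C_*M$ is its complex of integral PL chains. The intersection of
chains in $M$, which goes back to Lefschetz \cite{Lef}, makes sense only under
a general position hypothesis. McClure \cite{McC,Err} organized the $k$--fold
intersection as a chain map defined on a subcomplex
\[
G_k\subset(\Sigma^{-m}C_*M)^{\otimes k}
\]
and proved the following result \cite[Theorem 12.1 and Proposition 12.3]{McC}.

\begin{theorem}[McClure]\label{intro}
For every $k$ the inclusion of $G_k$ in $(\Sigma^{-m}C_*M)^{\otimes k}$ is a
quasi-isomorphism. The complexes $G_k$, with the intersection maps between
them, form a Leinster partial commutative DGA.
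\end{theorem}

The purpose of this paper is to give a simpler proof. Earlier proofs move chains
by homotopies of the manifold, and most of their effort goes into constructing
those homotopies. A chain homotopy is enough, and one can be found inside the
first barycentric subdivision. It is given by the recursion
\[
h(s)=v*(s-\phi s-h\partial s),
\]
where $v$ is the first vertex of the simplex $s$ and $\phi$ is a chain map into
the complex of dual cells. No charts, metric estimates, generic points or
general position theorems are needed.

Section~\ref{earlier} compares this argument with earlier work.
Sections~\ref{chains}--\ref{functor} construct the objects in the theorem and
prove their formal properties. Section~\ref{mainsec} states the theorem
precisely and reduces it to the quasi-isomorphism. Section~\ref{propsec} deduces
the quasi-isomorphism from a moving lemma, which is proved in
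Section~\ref{lemmasec}. These last two sections use only Section~\ref{chains}
and Lemma~\ref{criterion}.

\section{The McClure and Friedman proofs}\label{earlier}

Nothing later depends on this section, which records what is borrowed and what
has changed.

McClure's proof of the quasi-isomorphism occupies Sections 13--16 of \cite{McC}.
It moves one tensor factor at a time, using a PL homotopy $M\times I\to M$ whose
end and whose track satisfy two dimension inequalities
\cite[Proposition 14.6]{McC}. That homotopy is built vertex by vertex in charts.
A Lebesgue number and Lipschitz constants keep it inside the charts, and a case
analysis of affine spans shows that generic choices work. Friedman \cite{F1}
extended the theorem to pseudomanifolds, and so obtained a second proof for
manifolds. He keeps McClure's outline but derives the homotopy from a
generalization of McCrory's stratified general position theorem \cite{McCrory}.

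From McClure we keep the idea of moving one factor at a time and the form of the
two inequalities. We replace the PL homotopy by the chain homotopy above. The
ingredients of this replacement are old. Dual cells are due to Poincar\'e, and
their transversality to the triangulation is classical. Reading off dimensions
of intersections from the barycenters in a flag is the method behind the basic
sets of Goresky and MacPherson \cite{GM} and the permutation homology of Rourke
and Sanderson \cite[Section 2]{RS}. The latter authors also achieve general
position by homologies in place of homotopies \cite[Section 4]{RS}, in order to
move a cycle off a subpolyhedron. The additional observation here is that
coning at first vertices gives the control on the \emph{track} of a simplex that
McClure's theorem requires.

Sections~\ref{chains}--\ref{mainsec} are a condensed form of the corresponding
parts of \cite{McC,Err}, which build on \cite{GM}. We grade chains by
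codimension and represent them by cohomology classes, so that the identities we
need become standard identities in cohomology. The signs that make this possible
are explained in \cite{Err,F1}. No result of \cite{McC} or \cite{F1} is assumed.

\section{PL chains}\label{chains}

``Manifold'' will mean compact oriented PL manifold without boundary. Products
have the product orientation, and $M^0$ is a positively oriented point. PL
subspaces are compact, and the empty set has codimension $\infty$.

For a triangulation $K$ of $M$, let $c_*K$ be the complex of oriented simplicial
chains. We orient each simplex arbitrarily, so that the simplices form a basis.
Subdivision induces injections between these complexes, and $C_*M$ is their
directed union. The \emph{support} $\supp c$ of a chain is the union of the
closed simplices that occur in it with nonzero coefficient.

Define a complex $CM$ by
\[
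C^pM=C_{m-p}M,\qquad d=(-1)^m\partial .
\]
This is $\Sigma^{-m}C_*M$ written with upper indices. Let $cK\subset CM$ be
$c_*K$ regraded in the same way. The word \emph{degree} refers to this grading,
so the support of a nonzero chain of degree $p$ has codimension $p$. Elements
are taken to be homogeneous, and tensor products follow the Koszul sign rule.

Let $N$ be a manifold of dimension $n$. For oriented simplices $\sigma\subset M$
and $\tau\subset N$, let $\varepsilon(\sigma\otimes\tau)$ be the cell
$\sigma\times\tau$ with the product orientation, considered as a PL chain. The
resulting map $\varepsilon$ induces the homology cross product. The
\emph{exterior product} is
\begin{equation}\label{ext}
a\times b=(-1)^{pn}\varepsilon(a\otimes b)\in C^{p+q}(M\times N)
\qquad(a\in C^pM,\ b\in C^qN).
\end{equation}
With this sign it is an associative chain map $CM\otimes CN\to C(M\times N)$. It
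is injective, because for fixed triangulations distinct product cells have
disjoint interiors. We use it to regard $(CM)^{\otimes k}$ as a subcomplex of
$C(M^k)$.

\begin{remark}
For chains of degrees $p_i$ in manifolds of dimensions $m_i$, the iterate of
\eqref{ext} has sign exponent $\sum_{i<j}p_im_j$. The map $\bar\varepsilon$ of
\cite{Err} has exponent $\sum_{i<j}(m_im_j+(m_i-p_i)m_j)$. These agree modulo
$2$, so the two products are equal.
\end{remark}

\section{The umkehr map}\label{umkehr}

We first recall Poincar\'e--Lefschetz duality, using Dold's conventions for
coboundaries and products. For PL subspaces $B\subset A$ of $M$ there is an
isomorphism
\[
D\colon H^p(M-B,M-A)\to H_{m-p}(A,B)
\]
characterized as follows. If $(U,V)$ is an open pair containing $(A,B)$, then
$Dx$ and $(-1)^{mp}\,x\cap o$ have the same image in $H_{m-p}(U,V)$, where
\[
o\in H_m\bigl(U-B,(U-A)\cup(V-B)\bigr)
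\]
is the fundamental class along the compact set $A-V$. This is
\cite[VIII.7.2]{Dold} applied to the complements of open regular neighborhoods
of $A$ and $B$; see also \cite[Section 3]{F2}. It has three standard properties.

\begin{enumerate}
\item[(D1)] $D$ is natural for inclusions of pairs $(A,B)$.
\item[(D2)] $D\delta=(-1)^m\partial D$, where $\delta$ and $\partial$ are the
connecting maps to $H^{p+1}(M,M-B)$ and $H_{m-p-1}(B)$.
\item[(D3)] If $x_i\in H^{p_i}(M_i-B_i,M_i-A_i)$ and $m_i=\dim M_i$ for
$i=1,2$, then
\[
D(x_1\times x_2)=(-1)^{p_1m_2}Dx_1\times Dx_2
\]
in the homology of
$(A,B)=(A_1\times A_2,\ B_1\times A_2\cup A_1\times B_2)$.
\end{enumerate}

In (D3), the class $x_1\times x_2$ is initially defined on the open neighborhood
$(M_1-B_1)\times(M_2-B_2)$ of $A-B$, and excision extends it uniquely to
$(M_1\times M_2)-B$.

Here is a check of these properties and their signs. Represent $x$ by a singular
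cochain $u$ on $M$ such that $u$ vanishes on $M-A$ and $\delta u$ vanishes on
$M-B$. The image of $x\cap o$ is then represented by $u\cap\Gamma$, for a
sufficiently fine fundamental cycle $\Gamma$. This gives (D1), and (D2) follows
from $\partial(u\cap\Gamma)=\delta u\cap\Gamma$. For (D3), take $(U,V)$ to be a
product of pairs of open regular neighborhoods. Then $o$ is the image of
$o_1\times o_2$, and
\[
(x_1\times x_2)\cap(o_1\times o_2)
=(-1)^{p_2m_1}(x_1\cap o_1)\times(x_2\cap o_2)
\]
by \cite[VII.12.17]{Dold}. The total sign exponent is
$(m_1+m_2)(p_1+p_2)+p_2m_1+m_1p_1+m_2p_2$, which is $p_1m_2$ modulo $2$.

Call $(A,B)$ a \emph{$p$--pair} if $\codim A\geq p$ and $\codim B\geq p+1$. Say
that it \emph{carries} $c\in C^pM$ if $\supp c\subset A$ and
$\supp dc\subset B$. For a $p$--pair the groups $C_{m-p+1}A$ and $C_{m-p}B$
vanish, so $H_{m-p}(A,B)$ is exactly the group of chains that it carries. Such
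chains therefore correspond bijectively to classes
\[
[c]=D^{-1}c\in H^p(M-B,M-A).
\]
The pair $(B,\emptyset)$ carries $dc$, and a product of carrying pairs carries
the exterior product. For these pairs, (D2), (D3) and \eqref{ext} give
\begin{equation}\label{classes}
[dc]=\delta[c],\qquad [a\times b]=[a]\times[b].
\end{equation}

\begin{definition}\label{umkdef}
Let $f\colon N\to M$ be a PL map of manifolds. A chain $c\in C^pM$ is in
\emph{general position} for $f$ if $f^{-1}(\supp c)$ has codimension at least
$p$ in $N$. Let $C_f\subset CM$ be the subcomplex of those $c$ for which $c$ and
$dc$ are in general position for $f$.

Given $c\in C_f$ of degree $p$, choose a $p$--pair carrying $c$ whose preimage
is also a $p$--pair, for example $(\supp c,\supp dc)$. Define $f_!c\in C^pN$ to
be the chain carried by the preimage with
\[
[f_!c]=f^*[c].
\]
\end{definition}

Every admissible pair contains $(\supp c,\supp dc)$, so by (D1) the choice does
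not matter. Taking unions of pairs shows that $f_!$ is additive, and
\eqref{classes} shows that it is a chain map. Since $f_!$ is $f^*$ conjugated by
the cap product dualities and multiplied by $(-1)^{p(n-m)}$, it is the umkehr
map of \cite{McC} with the sign prescribed in \cite{Err}.

\begin{lemma}\label{formal}
{\rm(a)} If $c\in C_f\cap C_{fg}$, then $f_!c\in C_g$ and
$g_!f_!c=(fg)_!c$.

{\rm(b)} If $a\in C_f$ and $b\in C_g$, then $a\times b\in C_{f\times g}$ and
$(f\times g)_!(a\times b)=f_!a\times g_!b$.

{\rm(c)} If $T\colon N\times M\to M\times N$ interchanges the factors, then
$T_!(a\times b)=(-1)^{pq}\,b\times a$ for all $a\in C^pM$ and $b\in C^qN$.
\end{lemma}

\begin{proof}
In (a), the preimage under $f$ of $(\supp c,\supp dc)$ carries $f_!c$, and its
further preimage under $g$ is a $p$--pair because $c\in C_{fg}$. In (b), the
preimage of a product of pairs is the product of the preimages, and the product
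of a $p$--pair and a $q$--pair is a $(p+q)$--pair. In (c), every chain is in
general position for a homeomorphism. Thus all terms are defined. By
\eqref{classes}, the three formulas are the cohomology identities
\[
g^*f^*=(fg)^*,\quad (f\times g)^*(x\times y)=f^*x\times g^*y,\quad
T^*(x\times y)=(-1)^{pq}y\times x.\qedhere
\]
\end{proof}

\section{Leinster partial commutative DGAs}

Let $\Phi$ be the category of the sets $\bar k=\{1,\dots,k\}$, $k\geq0$, and all
maps between them. We identify $\bar k\sqcup\bar l$ with $\overline{k+l}$ in the
usual way. The next definition is Leinster's \cite{Lei}, in the form used in
\cite[Section 9]{McC}.

\begin{definition}\label{leinster}
A \emph{Leinster partial commutative DGA} consists of a functor
$\bar k\mapsto A_k$ from $\Phi$ to complexes and of chain maps
$\xi_{k,l}\colon A_{k+l}\to A_k\otimes A_l$ and $\xi_0\colon A_0\to\Z$, subject
to five conditions.
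\begin{enumerate}
\item[(i)] $\xi_{k',l'}A_{R\sqcup Q}=(A_R\otimes A_Q)\xi_{k,l}$ for all
$R\colon\bar k\to\bar{k'}$ and $Q\colon\bar l\to\bar{l'}$.
\item[(ii)] $(\xi_{k,l}\otimes1)\xi_{k+l,n}=(1\otimes\xi_{l,n})\xi_{k,l+n}$.
\item[(iii)] If $\tau\colon\bar k\sqcup\bar l\to\bar l\sqcup\bar k$ interchanges
the blocks, then $\xi_{l,k}A_\tau$ is $\xi_{k,l}$ followed by the symmetry
$A_k\otimes A_l\cong A_l\otimes A_k$.
\item[(iv)] $(\xi_0\otimes1)\xi_{0,k}$ is the canonical isomorphism
$A_k\cong\Z\otimes A_k$.
\item[(v)] All of the maps $\xi_{k,l}$ and $\xi_0$ are quasi-isomorphisms.
\end{enumerate}
\end{definition}

\section{The complexes $G_k$ and the maps $\xi_{k,l}$}\label{xisec}

A map $R\colon\bar k\to\bar{k'}$ induces
\[
R^*\colon M^{k'}\to M^k,\qquad
(x_1,\dots,x_{k'})\mapsto(x_{R(1)},\dots,x_{R(k)}).
\]

\begin{definition}
Let $P_k\subset(CM)^{\otimes k}$ be the graded subgroup of elements that are in
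general position for $R^*$ for every surjection $R$ with domain $\bar k$, and
let
\[
G_k=\{x\in P_k: dx\in P_k\}.
\]
\end{definition}

This is McClure's complex. Bijections impose no condition, so $G_0=\Z$ and
$G_1=CM$.

For $S\subset\bar k$, choose a surjection $R_S$ that identifies the elements of
$S$ and makes no other identifications. Let $P(S)\subset(CM)^{\otimes k}$ be the
graded subgroup of elements in general position for $R_S^*$. If $S$ has at most
one element, this is the whole group.

\begin{lemma}\label{criterion}
{\rm(a)} An element of $(cK)^{\otimes k}$ lies in $P(S)$ if and only if every
basis tensor $\sigma_1\otimes\dots\otimes\sigma_k$ occurring in it does.

{\rm(b)} For nonzero chains $c_i$ of degrees $p_i$, the tensor
$c_1\otimes\dots\otimes c_k$ lies in $P(S)$ if and only if
\[
\codim\bigcap_{i\in S}\supp c_i\ \geq\ \sum_{i\in S}p_i .
\]

{\rm(c)} $P_k=\bigcap_SP(S)$, and the elements of $P_k$ are in general position
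for $R^*$ for every map $R$ with domain $\bar k$.
\end{lemma}

\begin{proof}
The support of an element of $(cK)^{\otimes k}$ is the union of the cells
$\sigma_1\times\dots\times\sigma_k$ occurring in it. General position for any
map can therefore be tested on basis tensors, which gives (a). Next,
\[
(R^*)^{-1}\bigl(\supp(c_1\times\dots\times c_k)\bigr)
=\prod_{j\in\bar{k'}}\ \bigcap_{i\in R^{-1}(j)}\supp c_i ,
\]
where an intersection over no indices is $M$. Codimensions add in products, so
taking $R=R_S$ gives (b). For arbitrary $R$, adding the inequalities in (b) over
the fibers of $R$ shows that a basis tensor in $\bigcap_SP(S)$ is in general
position for $R^*$. Since $P_k\subset\bigcap_SP(S)$ by definition, (c) follows.
\end{proof}

All of our groups are torsion free, so $G_k\otimes G_l$ is a subcomplex of
$(CM)^{\otimes(k+l)}$.

\begin{lemma}\label{split}
$G_{k+l}\subset G_k\otimes G_l$.
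\end{lemma}

\begin{proof}
Let $x\in G_{k+l}$. Choose $K$ with $x\in E\otimes E'$, where
$E=(cK)^{\otimes k}$ and $E'=(cK)^{\otimes l}$. Put $P=P_k\cap E$,
$Y=G_k\cap E$ and $Y'=G_l\cap E'$. By Lemma~\ref{criterion}, $P$ is spanned by
part of the basis of $E$, and both $x$ and $dx$ lie in $P\otimes E'$. Hence so
does $(d\otimes1)x=dx-(1\otimes d)x$. Now $Y$ is the kernel of
\[
\psi\colon E\to E/P\oplus E/P,\qquad y\mapsto(y,dy),
\]
and we have shown that $(\psi\otimes1)x=0$. As $E'$ is free,
$x\in Y\otimes E'$. In the same way $x\in E\otimes Y'$. The image of $\psi$ is
free, so $Y$ is a direct summand of the group $E$; likewise $Y'$ is a summand of
$E'$. Therefore $x\in(Y\otimes E')\cap(E\otimes Y')=Y\otimes Y'$.
\end{proof}

We take $\xi_{k,l}$ to be this inclusion and $\xi_0$ to be the identity of $\Z$.

\section{The functor $G$}\label{functor}

For $R\colon\bar k\to\bar{k'}$ we have $G_k\subset C_{R^*}$ by
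Lemma~\ref{criterion}(c), so there is a chain map
\[
G_R=(R^*)_!\colon G_k\to C(M^{k'}).
\]
When $k'=1$ this is the $k$--fold intersection.

\begin{lemma}\label{functorial}
$G_R$ takes values in $G_{k'}$, and these maps make $G$ a functor on $\Phi$.
\end{lemma}

\begin{proof}
Let $x\in G_k$. For any $Q\colon\bar{k'}\to\bar{k''}$ we have
$(QR)^*=R^*Q^*$, so Lemma~\ref{formal}(a) gives
\begin{equation}\label{comp}
G_Rx\in C_{Q^*},\qquad (Q^*)_!G_Rx=G_{QR}x .
\end{equation}
Identity maps clearly induce identities. It thus remains only to show that
$G_Rx$ lies in $(CM)^{\otimes k'}$. By \eqref{comp}, the maps $R$ for which this
always holds are closed under composition. So we may assume that $R$ is an
adjacent transposition or is order preserving.

For an adjacent transposition, parts (b) and (c) of Lemma~\ref{formal} show that
$G_R$ interchanges two tensor factors with the Koszul sign. If $R$ is order
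preserving, with fibers of sizes $k_1,\dots,k_{k'}\geq0$, then $R^*$ is the
product of the diagonal maps $\Delta_j\colon M\to M^{k_j}$. By
Lemma~\ref{split}, $x$ is a sum of tensors $x_1\otimes\dots\otimes x_{k'}$ with
$x_j\in G_{k_j}\subset C_{\Delta_j}$. By Lemma~\ref{formal}(b), $(R^*)_!$ sends
such a tensor to
$(\Delta_1)_!x_1\otimes\dots\otimes(\Delta_{k'})_!x_{k'}\in(CM)^{\otimes k'}$.
\end{proof}

\section{The main theorem}\label{mainsec}

The following two statements are the precise form of Theorem~\ref{intro}.

\begin{theorem}\label{main}
With the maps $\xi_{k,l}$ and $\xi_0$ of Section~\ref{xisec}, $G$ satisfies all
the conditions of Definition~\ref{leinster}.
\end{theorem}

\begin{proposition}\label{full}
For each $k\geq0$, the inclusion $G_k\subset(CM)^{\otimes k}$ induces an
isomorphism in homology.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, given Proposition~\ref{full}]
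Since $(R\sqcup Q)^*=R^*\times Q^*$, condition (i) follows from
Lemma~\ref{formal}(b). Condition (iii) is Lemma~\ref{formal}(c) for the manifolds
$M^k$ and $M^l$. Conditions (ii) and (iv) hold because the maps involved are
inclusions. For (v), consider
\[
G_{k+l}\subset G_k\otimes G_l\subset(CM)^{\otimes k}\otimes(CM)^{\otimes l}.
\]
The composite is a quasi-isomorphism by Proposition~\ref{full}. So is the second
inclusion, by the same proposition and the K\"unneth theorem for torsion free
complexes. Hence so is the first.
\end{proof}

\section{Proof of Proposition~\ref{full}}\label{propsec}

We use the following moving lemma, whose proof is in the next section.

\begin{lemma}\label{moving}
Let $K$ be a triangulation of $M$ and $\iota\colon cK\to CM$ the inclusion.
There are a chain map $\phi\colon cK\to CM$ and a homomorphism
$h\colon cK\to CM$ of degree $-1$ such that $dh+hd=\iota-\phi$ and, for all
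simplices $\sigma,\alpha$ of $K$,
\begin{enumerate}
\item[(a)] $\codim(\supp(\phi\sigma)\cap\alpha)\geq\codim\sigma+\codim\alpha$,
\item[(b)] $\codim(\supp(h\sigma)\cap\alpha)\geq
\min\{\codim(\sigma\cap\alpha),\ \codim\sigma+\codim\alpha-1\}$.
\end{enumerate}
\end{lemma}

We must show that $(CM)^{\otimes k}/G_k$ is acyclic. A cycle of this quotient is
represented by an element $x$ with $dx\in P_k$. It suffices to move $x$ into
$P_k$ by subtracting boundaries: this does not change $dx$, so the result lies
in $G_k$.

Suppose that $1\leq j\leq k$ and that $x\in P(S)$ for all
$S\subset\overline{j-1}$, which is automatic for $j=1$. We will arrange the same
for all $S\subset\bar j$. After $k$ such steps we have $x\in P_k$, by
Lemma~\ref{criterion}(c).

Choose $K$ with $x\in(cK)^{\otimes k}$, and take $\phi$ and $h$ from
Lemma~\ref{moving}. Let $F,H\colon(cK)^{\otimes k}\to(CM)^{\otimes k}$ apply
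$\phi$ and $h$, respectively, in the $j$--th factor and $\iota$ in the others.
Then
\begin{equation}\label{step}
x-dHx=Fx+H\,dx .
\end{equation}
We claim that for every $y\in(cK)^{\otimes k}$ and $S\subset\bar k$,
\begin{equation}\label{claim}
\begin{aligned}
y\in P(S-\{j\})\ &\Longrightarrow\ Fy\in P(S),\\
y\in P(S-\{j\})\cap P(S)\ &\Longrightarrow\ Hy\in P(S).
\end{aligned}
\end{equation}
Apply the first implication to $x$ and the second to $dx$. They show that
\eqref{step} lies in $P(S)$ for all $S\subset\bar j$, which completes the step.

To prove \eqref{claim} we may assume, by Lemma~\ref{criterion}(a), that
$y=\sigma_1\otimes\dots\otimes\sigma_k$. Put $p_i=\codim\sigma_i$ and use the
criterion of Lemma~\ref{criterion}(b). If $j\notin S$, the factors indexed by
$S$ are unchanged. If $S=\{j\}$, there is no condition. In the remaining case
let
\[
\alpha=\bigcap_{i\in S-\{j\}}\sigma_i .
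\]
If $\alpha$ is empty the criterion holds trivially, and otherwise $\alpha$ is a
simplex of $K$. The hypothesis $y\in P(S-\{j\})$ says that
\[
\codim\sigma_j+\codim\alpha\geq\sum_{i\in S}p_i ,
\]
so Lemma~\ref{moving}(a) gives $Fy\in P(S)$. If also $y\in P(S)$, then
$\codim(\sigma_j\cap\alpha)\geq\sum_{i\in S}p_i$, so the minimum in
Lemma~\ref{moving}(b) is at least $\sum_{i\in S}p_i-1$. As $h\sigma_j$ has degree
$p_j-1$, this gives $Hy\in P(S)$. \qed

\section{Proof of Lemma~\ref{moving}}\label{lemmasec}

Let $K'$ be the barycentric subdivision of $K$, and write $\hat\tau$ for the
barycenter of $\tau\in K$. The simplices of $K'$ are
\[
s=[\hat\tau_0,\dots,\hat\tau_r],\qquad \tau_0<\dots<\tau_r ,
\]
where $<$ means ``is a proper face of''. The \emph{dual cell} $\tau^*$ is the
union of those $s$ with $\tau_0\geq\tau$. It is a simplicial cone with apex
$\hat\tau$.

We need one classical fact (see \cite[Chapter I]{Hud}): $\tau^*$ is a ball of
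dimension $m-\dim\tau$ whose boundary is the union of the $\rho^*$ with
$\rho>\tau$, and these balls form a cell decomposition of $M$. Subdivision
identifies the cellular chains of this decomposition with a subcomplex
$W\subset c_*K'$. The cellular chains of the ball $\tau^*$ form a subcomplex
$W(\tau)\subset W$ with the homology of a point, and $W(\rho)\subset W(\tau)$
for $\rho\geq\tau$.

Call a simplex of $K'$ \emph{terminal} if, for some $q\geq0$, it has the form
\[
[\hat\rho_{m-q},\dots,\hat\rho_m],\qquad\dim\rho_i=i .
\]
The $q$--simplices of a $q$--dimensional dual cell have this form, so every
simplex occurring in an element of $W$ is terminal.

\medskip
\noindent\emph{The construction.}
By induction on the dimension of $s=[\hat\tau_0,\dots,\hat\tau_r]$ we define
$\phi s\in c_rK'$ and $hs\in c_{r+1}K'$ so that $\phi$ is an augmentation
preserving chain map, $\partial h+h\partial=1-\phi$, and
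\begin{enumerate}
\item $\phi s\in W(\tau_0)$ and $\supp(hs)\subset\tau_0^*$;
\item each simplex occurring in $hs$ is spanned by a terminal simplex together
with some vertices of $s$.
\end{enumerate}

If $r=0$, let $\phi s$ be the barycenter of an $m$--simplex containing $\tau_0$.
If $r>0$, then (1) for the faces of $s$ shows that the reduced cycle
$\phi\partial s$ lies in $W(\tau_0)$. Choose $\phi s\in W(\tau_0)$ with this
boundary. In both cases
\[
z=s-\phi s-h\partial s
\]
is supported in $\tau_0^*$. It is a reduced cycle: for $r=0$ it has augmentation
zero, and for $r>0$ we have
$\partial z=(1-\phi-\partial h)\partial s=h\partial\partial s=0$. Put
\[
hs=\hat\tau_0*z ,
\]
where the cone operator $\hat\tau_0*(-)$ adjoins $\hat\tau_0$ as first vertex
and annihilates simplices that already contain it. Then $\partial hs=z$, as
required, and (1) holds. Since $\hat\tau_0*s=0$, each simplex of $hs$ arises by
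adjoining $\hat\tau_0$ to a simplex of $\phi s$ or of $h\partial s$. This proves
(2).

\medskip
\noindent\emph{The count.}
Let $\sigma,\alpha\in K$, let $a=\dim\alpha$, and regard $\sigma$ as a chain of
$K'$. Let $t$ be a simplex occurring in $\phi\sigma$ or in $h\sigma$. Then $t$ is
spanned by a terminal simplex $u=[\hat\rho_{m-q},\dots,\hat\rho_m]$ and some
vertices lying in $\sigma$; in the case of $\phi\sigma$ we have $t=u$. The
intersection $t\cap\alpha$ is the face of $t$ spanned by its vertices $\hat\rho$
with $\rho\leq\alpha$.

If no vertex of $u$ lies in $\alpha$, then $t\cap\alpha$ is contained in
$\sigma\cap\alpha$, and it is empty in the case of $\phi\sigma$.

If some vertex of $u$ lies in $\alpha$, then $a\geq m-q$. So $t$ has the $m-a$
vertices $\hat\rho_{a+1},\dots,\hat\rho_m$, none of which lies in $\alpha$.
Hence
\[
\codim(t\cap\alpha)\geq\codim t+\codim\alpha .
\]

Now $\codim t$ equals $\codim\sigma$ in the case of $\phi\sigma$ and
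$\codim\sigma-1$ in the case of $h\sigma$, so (a) and (b) follow. Finally,
restrict both maps to $cK$ and multiply $h$ by $(-1)^m$ to pass from $\partial$
to $d$. \qed

\begin{thebibliography}{99}

\bibitem{Dold} A. Dold, \emph{Lectures on algebraic topology}, Grundlehren Math.
Wiss. 200, Springer (1972).

\bibitem{F1} G. Friedman, \emph{On the chain-level intersection pairing for PL
pseudomanifolds}, Homology Homotopy Appl. 11 (2009), no.~1, 261--314.

\bibitem{F2} G. Friedman, \emph{The chain-level intersection product for PL
pseudomanifolds revisited}, J. Singul. 17 (2018) 330--367.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Intersection homology theory},
Topology 19 (1980) 135--162.

\bibitem{Hud} J. F. P. Hudson, \emph{Piecewise linear topology}, W. A. Benjamin
(1969).

\bibitem{Lef} S. Lefschetz, \emph{Intersections and transformations of complexes
and manifolds}, Trans. Amer. Math. Soc. 28 (1926) 1--49.

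\bibitem{Lei} T. Leinster, \emph{Homotopy algebras for operads},
arXiv:math/0002180.

\bibitem{McC} J. E. McClure, \emph{On the chain-level intersection pairing for
PL manifolds}, Geom. Topol. 10 (2006) 1391--1424.

\bibitem{Err} J. E. McClure, \emph{Erratum for the paper `On the chain-level
intersection pairing for PL manifolds'}, Geom. Topol. 13 (2009) 1775--1777.

\bibitem{McCrory} C. McCrory, \emph{Stratified general position}, in: Algebraic
and geometric topology, Lecture Notes in Math. 664, Springer (1978) 142--146.

\bibitem{RS} C. Rourke and B. Sanderson, \emph{Homology stratifications and
intersection homology}, in: Proceedings of the Kirbyfest, Geom. Topol. Monogr. 2
(1999) 455--472.

\end{thebibliography}

\end{document}
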